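# Nodal sets of finite vanishing order: the sharp Sobolev exponent and finite Lipschitz covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck, Becker-Kahn and Hanin proved that near a zero of order $\gamma$ the nodal set of a smooth function lies in $\gamma$ graphs of class $W^{1,p}$, for some $p>1$. They raised the possibility that a good choice of hyperplane gives more regularity. The best known range is $p<\gamma/(\gamma-1)$, due to Parusiński and Rainer. We prove that over almost every hyperplane the $\gamma$ graphs can be taken in $W^{1,p}$ for all $p<2$, whatever the order $\gamma$. The exponent $2$ is sharp, even after nonlinear changes of coordinates. We also prove that, over finitely many universal hyperplanes, the nodal set lies in a bounded number of Lipschitz graphs. This needs only $C^\gamma$ regularity, and "Lipschitz" cannot be replaced by "$C^1$".

## 1. Introduction

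Let $n\ge1$. We write $z=(x,t)\in\mathbb R^n\times\mathbb R$, $Z(f)=f^{-1}(0)$, and $B_r$ for the open ball of radius $r$ about $0$. For a unit vector $e$ and a real function $u$ on $e^\perp$, put
$$\Gamma_e(u)=\{\xi+u(\xi)e:\ \xi\in e^\perp\}.$$

A *smooth family* is $f^\theta=F(\cdot,\theta)$ with $F\in C^\infty(U\times\Theta)$ real valued. Here $U\subset\mathbb R^{n+1}$ is an open neighbourhood of $0$ and $\Theta$ is a finite-dimensional manifold, possibly with boundary. If $f^{\theta_0}$ vanishes to order exactly $\gamma\ge1$ at $0$, then
$$H(e)=\partial_e^\gamma f^{\theta_0}(0)$$
is a nonzero homogeneous polynomial in $e$.

### 1.1. Previous results

Bär [2] showed that near a zero of finite order the nodal set lies in countably many smooth hypersurfaces and has finite $\mathcal H^n$ measure. The main theorem of Beck, Becker-Kahn and Hanin [3, Theorem 1] gives a finite cover. For some hyperplane, some $p>1$, some $r>0$ and all $\theta$ near $\theta_0$, the set $Z(f^\theta)\cap B_r$ lies in $\gamma$ graphs with uniformly bounded $W^{1,p}$ norms.

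The optimal theorem of Parusiński and Rainer on roots of polynomials [7] improves this to every
$$p<\frac{\gamma}{\gamma-1};$$
see [12, statement (D)] and the survey [8, §6]. To our knowledge this is the best previous result. The later papers [9, 10] treat stability and reparametrization of the roots, and do not raise the exponent for graphs.

The example $t^\gamma-x_1$ shows that $\gamma/(\gamma-1)$ is optimal over a *prescribed* hyperplane. Immediately after their theorem, the authors of [3] write: "It is possible that one could make a 'good' choice of hyperplane and establish better regularity."

For subanalytic and other o-minimal sets, finite decompositions into Lipschitz cells are known; see [11] and its references. That theory does not apply here. A smooth nodal set of finite order can have infinitely many components in every neighbourhood of a point.

### 1.2. New results

The first theorem keeps one hyperplane and exactly $\gamma$ continuous graphs, and replaces $\gamma/(\gamma-1)$ by $2$.

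**Theorem A.** *Let $f^\theta$ be a smooth family such that $f^{\theta_0}$ vanishes to order $\gamma$ at $0$. Let $e_0$ be a unit vector with $H(e_0)\ne0$. Then there are $r>0$, neighbourhoods $W\subset S^n$ of $e_0$ and $V$ of $\theta_0$, and compactly supported functions $u_j^{e,\theta}:e^\perp\to\mathbb R$, jointly continuous in $(e,\theta,\xi)$, such that*
$$Z(f^\theta)\cap B_r\subset\bigcup_{j=1}^\gamma\Gamma_e(u_j^{e,\theta})\qquad(e\in W,\ \theta\in V)$$
*and*
$$\sup_{\theta\in V}\int_W\sum_{j=1}^\gamma\|u_j^{e,\theta}\|_{W^{1,p}(e^\perp)}^p\,de<\infty\qquad\text{for every }1\le p<2.\tag{1.1}$$
*The same functions are bounded in $W^{1,q}$, uniformly in $e\in W$ and $\theta\in V$, for each $1\le q<\gamma/(\gamma-1)$.*

The set $\{H\neq0\}$ has full measure in $S^n$ and is covered by countably many such $W$. Hence:

> *If a smooth function vanishes to order $\gamma$ at a point, then over almost every hyperplane its nodal set is locally contained in $\gamma$ continuous graphs of class $\bigcap_{p<2}W^{1,p}$.*

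There is also a uniform statement for families. Apply Chebyshev's inequality to (1.1) along a sequence $p_m\uparrow2$. For every $\varepsilon>0$ this gives sets $W_\theta\subset W$ with $|W\setminus W_\theta|<\varepsilon$ such that $\|u_j^{e,\theta}\|_{W^{1,p}}\le C(p,\varepsilon)$ for all $\theta\in V$, $e\in W_\theta$ and $p<2$.

With finitely many hyperplanes we reach $p=\infty$.

**Theorem B.** *Let $\gamma\ge1$ and $M=3n\gamma^4$. There is a set $\mathcal E$ of $M^n$ unit vectors, depending only on $n$ and $\gamma$, with the following property. For every nonzero real homogeneous polynomial $H$ of degree $\gamma$ on $\mathbb R^{n+1}$ there is $\kappa>0$ such that, whenever $\Omega\subset\mathbb R^{n+1}$ is open and convex and $f\in C^\gamma(\Omega)$ satisfies*
$$|\partial_e^\gamma f(z)-H(e)|\le\kappa\qquad(z\in\Omega,\ |e|=1),\tag{1.2}$$
*we have*
$$Z(f)\subset\bigcup_{e\in\mathcal E}\ \bigcup_{j=1}^{\gamma}\Gamma_e(u_{e,j})$$
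*for some functions $u_{e,j}:e^\perp\to\mathbb R$ with $\operatorname{Lip}(u_{e,j})\le3M\sqrt{n+1}$.*

In the setting of Theorem A, condition (1.2) holds for $f^\theta$ on a fixed ball for all $\theta$ near $\theta_0$. So the hyperplanes, the number of graphs and their Lipschitz constants depend only on $n$ and $\gamma$.

Working in charts and using compactness gives a global consequence. Let $\mathcal F$ be a compact set of $C^\gamma$ functions on a closed Riemannian $(n+1)$-manifold, none of which has zero $\gamma$-jet at any point. Then there are $N$ and $L$ such that each $Z(f)$, $f\in\mathcal F$, is a union of $N$ sets, each $L$-bi-Lipschitz to a subset of $\mathbb R^n$. This applies to all the nodal sweepouts of [3, Theorem 2], including those formed from sums of Laplace eigenfunctions.

The regularity in both theorems is optimal.

**Theorem C.** *For all $n\ge1$ and $\gamma\ge2$ there is $f\in C^\infty(\mathbb R^{n+1})$, vanishing to order $\gamma$ at $0$, such that for no $r>0$ is $Z(f)\cap B_r$ contained in*

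1. *finitely many $W^{1,2}$ graphs over one hyperplane, even after a $C^2$ change of coordinates;*
2. *finitely many $C^1$ graphs over arbitrary hyperplanes;*
3. *finitely many Lipschitz graphs over at most $n$ hyperplanes.*

*Moreover, the good hyperplanes in Theorem A must be allowed to depend on $\theta$. For the family $f^\theta(z)=t^\gamma-\theta\cdot z$ and any unit vector $e$, there are arbitrarily small $\theta\in\mathbb R^{n+1}$ such that no $Z(f^\theta)\cap B_r$ lies in finitely many $W^{1,\gamma/(\gamma-1)}$ graphs over $e^\perp$.*

We do not decide whether a weak-$L^2$ endpoint holds in Theorem A, nor what the least number of hyperplanes in Theorem B is.

### 1.3. Method

As in [2, 3], the proof of Theorem A starts from Malgrange preparation. The exponent $2$ comes from the area formula for holomorphic functions, which gives an estimate for polynomials averaged over directions (Lemma 2.2). A stability estimate (Lemma 2.1) transfers it to those roots of the Malgrange polynomial that lie close to the real axis.

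This transfer gives no control of the other roots. We therefore cannot use their real parts as branches, as is done in [3]. In §3 we first replace clusters of non-real roots by their means. The idea of collapsing nearby points of a tuple is borrowed from Almgren's theory of multivalued functions [1].

Theorem B combines the classical Budan–Fourier sign count with a pointwise choice of direction from a finite list. That choice is in the spirit of Mostowski's regular projections [6].

## 2. Two estimates for roots

Let $I$ be a bounded open interval. A monic polynomial $P(y,\cdot)$ of degree $D$, with complex coefficients continuous in $y\in I$, has a *continuous root system*: continuous functions $\lambda_1,\dots,\lambda_D$ with $P(y,t)=\prod_k(t-\lambda_k(y))$. See [4, Chapter II, Theorem 5.2]. We also use the following result.

**Theorem PR** ([7, Theorem 1]). *If the coefficients of $P$ have $C^D(\bar I)$ norm at most $A$, then every continuous root $\lambda$ is absolutely continuous, and*
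$$\|\lambda'\|_{L^q(I)}\le C(D,q,|I|,A)\qquad\text{for }1\le q<D/(D-1).$$

**Lemma 2.1.** *Let $P$ and $Q$ be monic of degree at most $D$, with coefficients of $C^{2D^2}(\bar I)$ norm at most $A$. Let $\lambda$ and $\mu$ be continuous roots of $P$ and $Q$. Then for every $\epsilon>0$,*
$$\int_{\{|\lambda-\mu|\le\epsilon\}}|\lambda'-\mu'|\,dy\le C(D,|I|,A)\,\epsilon^{1/2}.$$

*Proof.* Choose a continuous function $s$ with $s^2=\lambda-\mu$. It is a root of
$$\prod_{k,l}\big(X^2-\lambda_k+\mu_l\big),$$
where $\lambda_k$ and $\mu_l$ run over the roots of $P$ and $Q$. This polynomial is monic of degree at most $2D^2$. By symmetry, its coefficients are universal polynomials in those of $P$ and $Q$. By Theorem PR, $s$ is absolutely continuous and $\|s'\|_{L^1}\le C$. The lemma follows because $\lambda'-\mu'=2ss'$ almost everywhere. ∎

Next let
$$T(x,t)=t^D+(\text{terms of total degree less than }D)\tag{2.1}$$
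be a polynomial in two scalar variables. Then $T(w+tv,t)$ is monic of degree $D$ in $t$.

The product of its distinct irreducible factors has a discriminant $\Delta(w,v)$ with respect to $t$, which is a nonzero polynomial. Off $\{\Delta=0\}$, the roots $\mu_1,\dots,\mu_D$ of $T(w+tv,t)$, listed with multiplicity, are locally holomorphic in $(w,v)$. There we define
$$E_T(w,v)=\sum_{l=1}^D|\partial_w\mu_l(w,v)|^2,$$
and we put $E_T=0$ on $\{\Delta=0\}$.

For all but finitely many $v$, the polynomial $\Delta(\cdot,v)$ has finitely many zeros. For such $v$ and any real $\sigma$, every continuous root system of $T(y+i\sigma+tv,t)$, with $y$ real, satisfies
$$\sum_l|\mu_l'(y)|^2=E_T(y+i\sigma,v)\quad\text{for all but finitely many }y.\tag{2.2}$$

**Lemma 2.2.** *Let $T$ be as in (2.1), with coefficients bounded by $A$, and let $0<\delta\le\frac12$. There is $\sigma\in(0,\delta)$ such that*
$$\int_{-1}^1\!\int_{-1}^1E_T(y+i\sigma,v)\,dy\,dv\le C(D,A)\log(1/\delta).$$

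*Proof.* Let $\Pi=\{w\in\mathbb C:|\operatorname{Re}w|<1,\ 0<\operatorname{Im}w<\delta\}$. For $w\in\Pi$ and $v\in[-1,1]$, all roots lie in a disc $|t|\le R$ with $R=R(D,A)$.

The real Jacobian of a holomorphic function $\mu$ is $|\partial_w\mu|^2$. Apply the area formula to the local branches. For all but finitely many $v\in[-1,1]$ this gives
$$\int_\Pi E_T(w,v)\,d\mathcal L^2(w)\le D\int_{|t|\le R}\#\{w\in\Pi:T(w+tv,t)=0\}\,d\mathcal L^2(t).$$

Since $T(0,t)$ is monic, $T(\cdot,t)$ is a nonzero polynomial for all but finitely many $t\in\mathbb C$. It then has at most $D$ zeros $x$, and these do not depend on $v$. A zero $x$ contributes to the count only if $x-tv\in\Pi$, and hence only if
$$0<\operatorname{Im}x-v\operatorname{Im}t<\delta.$$
The set of such $v\in[-1,1]$ has measure at most $\min(2,\delta/|\operatorname{Im}t|)$. Therefore
$$\int_{-1}^1\!\int_\Pi E_T\,d\mathcal L^2\,dv\le D^2\int_{|t|\le R}\min\Big(2,\frac{\delta}{|\operatorname{Im}t|}\Big)\,d\mathcal L^2(t)\le C\delta\log(1/\delta).$$
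Averaging over $\sigma=\operatorname{Im}w\in(0,\delta)$ gives the lemma. ∎

## 3. Choosing the branches

The next proposition turns $\gamma$ complex roots into $\gamma$ real branches. It keeps every real root and suppresses the fast motion of roots far from the real axis.

**Proposition 3.1.** *There are symmetric Lipschitz functions $\rho_1,\dots,\rho_\gamma:\mathbb C^\gamma\to\mathbb R$ with the following properties.*

(i) *Every real coordinate of $\lambda\in\mathbb C^\gamma$ occurs among $\rho_1(\lambda),\dots,\rho_\gamma(\lambda)$.*

(ii) *Let $P(y,\cdot)$ be monic of degree $\gamma$, with coefficients of $C^1(\bar I)$ norm at most $A$. Let $\lambda=(\lambda_1,\dots,\lambda_\gamma)$ be a continuous root system. If $\lambda$ and $\rho_j\circ\lambda$ are differentiable at $y_0$, then for every $0<h\le1$,*
$$|(\rho_j\circ\lambda)'(y_0)|\le C(\gamma,A)\Big(h^{-\gamma}+\sum_{k:\ |\operatorname{Im}\lambda_k(y_0)|\le h}|\lambda_k'(y_0)|\Big).\tag{3.1}$$

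*Proof.* Let $d$ be the hyperbolic distance given by $|d\zeta|/|\operatorname{Im}\zeta|$ on the upper and on the lower open half-plane. Put $d(\zeta,\zeta')=\infty$ unless both points lie in the same open half-plane. For non-real $\zeta$ we have
$$d(\zeta,\zeta')\le1\ \Longrightarrow\ |\zeta-\zeta'|\le2\,d(\zeta,\zeta')\,|\operatorname{Im}\zeta|,\tag{3.2}$$
$$|\zeta-\zeta'|\le\tfrac12|\operatorname{Im}\zeta|\ \Longrightarrow\ d(\zeta,\zeta')\le2|\zeta-\zeta'|/|\operatorname{Im}\zeta|.\tag{3.3}$$
These follow by integrating along the geodesic and along the straight segment, respectively.

**Step 1: averaging at one scale.** Let $\chi:[0,\infty]\to[0,1]$ equal $1$ on $[0,1]$, be affine on $[1,2]$, and vanish on $[2,\infty]$. For $0<s\le1/100$ and $\lambda\in\mathbb C^\gamma$ put
$$\omega_{kl}=\chi\big(d(\lambda_k,\lambda_l)/s\big),\qquad m_k=\max\Big(1,\sum_l\omega_{kl}\Big),$$
$$\Phi_s(\lambda)_k=\lambda_k+\sum_l\frac{\omega_{kl}}{\max(m_k,m_l)}(\lambda_l-\lambda_k).\tag{3.4}$$
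The map $\Phi_s$ commutes with permutations. The coefficients in the sum are nonnegative and add up to at most $1$. So (3.2) gives
$$|\Phi_s(\lambda)_k-\lambda_k|\le4s|\operatorname{Im}\lambda_k|.\tag{3.5}$$
Thus real coordinates are fixed. By (3.3), each non-real coordinate moves a hyperbolic distance of at most $8s$.

We check that $\Phi_s$ is Lipschitz. Consider a point with $b=|\operatorname{Im}\lambda_k|>0$. Near it, $\Phi_s(\lambda)_k$ involves only coordinates within hyperbolic distance $5s$ of $\lambda_k$. Their imaginary parts are comparable to $b$ in absolute value. The coefficients in (3.4) therefore have local Lipschitz constant at most $C(\gamma)/(sb)$, and they multiply differences of size at most $Csb$.

Hence $\Phi_s(\cdot)_k$ is $C(\gamma)$-Lipschitz on each of the convex sets $\{\pm\operatorname{Im}\lambda_k>0\}$. By (3.5) it is continuous across $\{\operatorname{Im}\lambda_k=0\}$. So it is Lipschitz on $\mathbb C^\gamma$.

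**Step 2: definition of $\rho_j$.** Put $J=\gamma^2$ and $s_i=100^{\,i-J-1}$ for $1\le i\le J$. Let
$$\Phi=\Phi_{s_J}\circ\dots\circ\Phi_{s_1}.$$
Let $\rho_1(\lambda)\le\dots\le\rho_\gamma(\lambda)$ be the real parts of the coordinates of $\Phi(\lambda)$, in increasing order. These functions are symmetric and Lipschitz, and (i) holds.

**Step 3: clusters.** Fix $\lambda^0\in\mathbb C^\gamma$. The $J$ intervals $[s_i/4,3s_i]$ are disjoint, and there are fewer than $J$ pairs of distinct indices. So for some $i$, with $s=s_i$, no distance $d(\lambda_k^0,\lambda_l^0)$ lies in $[s/4,3s]$.

On the indices of the non-real coordinates, the relation $d(\lambda_k^0,\lambda_l^0)<s/4$ is then an equivalence relation. Call its classes *clusters*. Let $\mathcal S$ be the partition of $\{1,\dots,\gamma\}$ into the clusters and the singletons $\{k\}$ with $\lambda_k^0$ real. We claim that for $\lambda$ near $\lambda^0$,
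$$|\Phi(\lambda)-\Phi(\lambda^0)|\le C(\gamma)\sum_{S\in\mathcal S}\Big|\sum_{k\in S}(\lambda_k-\lambda_k^0)\Big|.\tag{3.6}$$

Let $S$ be a cluster and $k\in S$. For $\lambda$ near $\lambda^0$ we have $d(\lambda_k,\lambda_l)<s/4$ if $l\in S$, and $d(\lambda_k,\lambda_l)>3s$ if $l\notin S$. The first $i-1$ maps move each non-real coordinate by a total hyperbolic distance of at most $8\sum_{i'<i}s_{i'}<s/10$. So at the input of each of the first $i$ maps, distances within $S$ are less than $s$, and distances from $S$ to its complement exceed $2s$.

In these $i$ maps, the weights between $S$ and its complement therefore vanish. The summand in (3.4) is antisymmetric in $k$ and $l$, so each of these maps preserves the sum of the coordinates indexed by $S$. In the $i$-th map, $\omega_{kl}=1$ and $m_k=|S|$ for all $k,l\in S$. After $i$ maps, each coordinate indexed by $S$ thus equals the original mean $|S|^{-1}\sum_{k\in S}\lambda_k$.

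Now let $\lambda_k^0$ be real. By (3.5), the first $i$ maps move $\lambda_k$ by at most $C|\operatorname{Im}\lambda_k|\le C|\lambda_k-\lambda_k^0|$, and they fix $\lambda_k^0$.

This proves (3.6) for $\Phi_{s_i}\circ\dots\circ\Phi_{s_1}$. The remaining maps are Lipschitz, so (3.6) holds for $\Phi$.

**Step 4: proof of (ii).** Apply Step 3 with $\lambda^0=\lambda(y_0)$. By (3.6),
$$|(\rho_j\circ\lambda)'(y_0)|\le C\sum_{S\in\mathcal S}\Big|\sum_{l\in S}\lambda_l'(y_0)\Big|.$$
The sets $S$ in which every root satisfies $|\operatorname{Im}\lambda_l^0|\le h$ are accounted for by the sum in (3.1).

Any other $S$ is a cluster containing an index $k$ with $|\operatorname{Im}\lambda_k^0|>h$. Put $R=s|\operatorname{Im}\lambda_k^0|$, so that $s_1h\le R\le C(\gamma,A)$. By (3.2) and (3.3),
$$|\lambda_l^0-\lambda_k^0|\le R/2\quad(l\in S),\qquad|\lambda_l^0-\lambda_k^0|\ge3R/2\quad(l\notin S).$$
Hence $|P(y_0,\zeta)|\ge(R/2)^\gamma$ on the circle $|\zeta-\lambda_k^0|=R$. For $y$ near $y_0$, integration over this circle gives
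$$\sum_{l\in S}\lambda_l(y)=\frac1{2\pi\sqrt{-1}}\oint\zeta\,\frac{\partial_\zeta P}{P}\,d\zeta.$$
Differentiating in $y$ and integrating by parts, we get
$$\Big|\sum_{l\in S}\lambda_l'(y_0)\Big|=\frac1{2\pi}\Big|\oint\frac{\partial_yP}{P}\,d\zeta\Big|\le C(\gamma,A)\,h^{-\gamma}.$$
This proves (3.1). ∎

## 4. Proof of Theorem A

### 4.1. Preparation

Rotate so that $e_0=(0,1)$. If $\theta_0\in\partial\Theta$, extend $F$ smoothly across the boundary in a chart. For $y,v\in\mathbb R^n$ put
$$G(y,v,\theta,t)=f^\theta(y+tv,t).$$
The function $G(0,0,\theta_0,\cdot)$ has a zero of order exactly $\gamma$ at $t=0$. By the Malgrange preparation theorem [5], near $(0,0,\theta_0,0)$ we can write
$$G=c\,P.$$
Here $c$ is smooth and nowhere zero, $P$ is monic of degree $\gamma$ in $t$ with coefficients smooth in $(y,v,\theta)$, and $P(0,0,\theta_0,t)=t^\gamma$.

Choose $b\in(0,1)$ small, with $[-2b,2b]^{n+1}\subset U$. Then choose $I=(-\varepsilon,\varepsilon)$ with $0<\varepsilon\le b$, and a compact neighbourhood $V$ of $\theta_0$, such that:

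- $G=cP$ and $|\partial_t^\gamma G|\ge c_0>0$ near $\bar I^n\times\bar I^n\times V\times[-b,b]$;
- for $(y,v,\theta)\in\bar I^n\times\bar I^n\times V$, all complex roots of $P$ have modulus less than $b$.

Let $U_j(y,v,\theta)$ be the value of $\rho_j$ at the roots of $P(y,v,\theta,\cdot)$. Since $\rho_j$ is symmetric and continuous, $U_j$ is well defined, continuous and bounded. By Proposition 3.1(i),
$$f^\theta(y+tv,t)=0,\ \ |t|\le b\quad\Longrightarrow\quad t\in\{U_1,\dots,U_\gamma\}.\tag{4.1}$$

Since $\rho_j$ is Lipschitz, Theorem PR shows that $U_j$ is absolutely continuous on every line parallel to a $y$-axis. Together with Fubini's theorem, it also shows that $U_j(\cdot,v,\theta)$ is bounded in $W^{1,q}(I^n)$ for $q<\gamma/(\gamma-1)$, uniformly in $v$ and $\theta$.

The main point is to prove that for all $i$ and $j$,
$$\sup_{\theta\in V}\int_{I^n}\!\int_{I^n}|\partial_{y_i}U_j|^p\,dy\,dv<\infty\qquad(1\le p<2).\tag{4.2}$$

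### 4.2. Reduction to a plane

By symmetry take $i=1$. Freeze $\theta$, $y_2,\dots,y_n$ and $v_2,\dots,v_n$. Until §4.5, write $y,v\in I$ for $y_1,v_1$. The function
$$g(x,t)=f^\theta(x,\ y_2+tv_2,\ \dots,\ y_n+tv_n,\ t)$$
is smooth on the rectangle $\mathcal R=[-2b,2b]\times[-b,b]$, and $G=g(y+tv,t)$. Every derivative of $g$, of $c$ and of the coefficients of $P$ is bounded independently of the frozen variables.

Fix $0<\eta\le1/(2\gamma)$. We shall show that for $\Lambda\ge\Lambda_0$,
$$\big|\{(y,v)\in I^2:\ |\partial_yU_j|>\Lambda\}\big|\le C\Lambda^{-2+2\eta}\log\Lambda.\tag{4.3}$$
Here and below, the constants and $\Lambda_0$ may depend on $F$, on the choices in §4.1 and on $\eta$. They do not depend on $\Lambda$ or on the frozen variables.

Given $p<2$, take $2\eta<2-p$. Integrating (4.3) against $\Lambda^{p-1}d\Lambda$, and then over the frozen coordinates of $y$ and $v$, gives (4.2).

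### 4.3. Polynomial models

Fix an integer $D\ge2\gamma/\eta$, so that $D>\gamma$. Put
$$h=\Lambda^{-\eta},\qquad\delta=h^D.$$
Then $h^{-\gamma}\le\Lambda^{1/2}$ and $\delta^{1/\gamma}\le\Lambda^{-2}$. Also $\delta\le\frac12$ if $\Lambda_0$ is large.

Choose at most $Ch^{-2}$ points $z_a=(x_a,t_a)\in\mathcal R$ such that every point of $\mathcal R$ is within distance $h$ of one of them. Let
$$T_a(x,t)=(t-t_a)^D+\big(\text{the Taylor polynomial of }g\text{ at }z_a\text{ of order }D-1\big).$$
Each $T_a$ has the form (2.1), with uniformly bounded coefficients. Lemma 2.2 gives $\sigma_a\in(0,\delta)$ with
$$\int_I\!\int_IE_{T_a}(y+i\sigma_a,v)\,dy\,dv\le C\log\Lambda.\tag{4.4}$$
Put
$$Q_a(y,v,t)=T_a(y+i\sigma_a+tv,\ t).$$
This is monic of degree $D$ in $t$. Its coefficients are polynomials in $(y,v)$ of bounded degree with bounded coefficients.

**Claim.** *Let $y,v\in I$, and let $\lambda$ be a root of $P(y,v,\cdot)$ with $|\operatorname{Im}\lambda|\le h$. Then for some $a$, the polynomial $Q_a(y,v,\cdot)$ has a root $\mu$ with $|\lambda-\mu|\le C\Lambda^{-2}$.*

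*Proof.* We suppress $y$ and $v$ and differentiate in $t$. Let $\tau=\operatorname{Re}\lambda$. The point $z=(y+\tau v,\tau)$ lies in $\mathcal R$. Choose $a$ with $|z-z_a|\le h$.

By Taylor's theorem, the derivatives of order $m<D$ of $T_a-g$ at $z$ are $O(h^{D-m})$. The shift by $i\sigma_a$ changes each derivative of $T_a$ by $O(\delta)$. Therefore
$$|(Q_a-G)^{(m)}(\tau)|\le Ch^{D-m}\qquad(0\le m<D).\tag{4.5}$$

Let $\tilde c$ be the Taylor polynomial of $t\mapsto c(t)$ at $\tau$ of order $D-1$. Then $G-\tilde cP=(c-\tilde c)P$ vanishes to order at least $D$ at $\tau$. So (4.5) also holds with $\tilde cP$ in place of $G$.

The polynomial $Q_a-\tilde cP$ has degree at most $D+\gamma$ and bounded coefficients. Expand it at $\tau$ and evaluate it at $\lambda$. Since $|\lambda-\tau|\le h$ and $P(\lambda)=0$, we obtain
$$|Q_a(\lambda)|\le Ch^D=C\delta.$$
On the other hand, (4.5) with $m=\gamma$ gives, for $\Lambda_0$ large,
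$$|Q_a^{(\gamma)}(\lambda)|\ge|G^{(\gamma)}(\tau)|-Ch\ge c_0/2.$$

Let $\ell$ be the distance from $\lambda$ to the nearest root of $Q_a$. We may assume $\ell>0$. Writing $Q_a$ as a product of linear factors and differentiating gives
$$|Q_a^{(\gamma)}(\lambda)|\le D^\gamma\ell^{-\gamma}|Q_a(\lambda)|.$$
Hence $\ell\le C\delta^{1/\gamma}\le C\Lambda^{-2}$. ∎

### 4.4. Proof of (4.3)

Fix $v\in I$ such that (2.2) holds for every $T_a$. This excludes finitely many values. Choose continuous root systems $\lambda_k(y)$ of $P$ and $\mu_{a,l}(y)$ of $Q_a$. These functions and $U_j$ are all differentiable at almost every $y$.

Suppose that $|\partial_yU_j|>\Lambda$ at such a point. Recall that $h^{-\gamma}\le\Lambda^{1/2}$. If $\Lambda_0$ is large, (3.1) gives an index $k$ with
$$|\operatorname{Im}\lambda_k(y)|\le h,\qquad|\lambda_k'(y)|\ge2c_1\Lambda,$$
where $c_1>0$ is a constant. By the Claim, $|\lambda_k(y)-\mu_{a,l}(y)|\le C\Lambda^{-2}$ for some $a$ and $l$. So $y$ belongs to one of the sets
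$$X_{a,l}=\{|\mu_{a,l}'|\ge c_1\Lambda\},$$
$$Y_{a,l,k}=\{|\lambda_k-\mu_{a,l}|\le C\Lambda^{-2},\ \ |\lambda_k'-\mu_{a,l}'|\ge c_1\Lambda\}.$$

By (2.2) and Chebyshev's inequality,
$$|X_{a,l}|\le C\Lambda^{-2}\int_IE_{T_a}(y+i\sigma_a,v)\,dy.$$
By Lemma 2.1 and Chebyshev's inequality,
$$|Y_{a,l,k}|\le C\Lambda^{-1}(\Lambda^{-2})^{1/2}=C\Lambda^{-2}.$$
Sum over $k$, $l$ and the at most $Ch^{-2}=C\Lambda^{2\eta}$ values of $a$. Then integrate in $v$ and use (4.4). This proves (4.3), and hence (4.2).

### 4.5. Passing to orthogonal graphs

Let $y,v\in I^n$ again. The map $v\mapsto e=(v,1)/|(v,1)|$ parametrizes a neighbourhood $W$ of $e_0$, with bounded Jacobian.

Let $L_vy$ be the orthogonal projection of $(y,0)$ to $e^\perp$. The maps $L_v:\mathbb R^n\to e^\perp$ are linear isomorphisms, uniformly bounded together with their inverses. We have
$$(y+tv,t)=L_vy+\big((y,0)\cdot e+t\,|(v,1)|\big)e.$$
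Take $\psi\in C_c^\infty(I^n)$ equal to $1$ on $[-\varepsilon/2,\varepsilon/2]^n$. Define
$$u_j^{e,\theta}(L_vy)=\psi(y)\big((y,0)\cdot e+|(v,1)|\,U_j(y,v,\theta)\big),$$
and extend by zero.

Let $r=\varepsilon/4$. If $(x,t)\in B_r$, then $|t|\le b$ and $y=x-tv$ satisfies $\psi(y)=1$. So (4.1) gives the covering. Estimate (4.2) gives (1.1), and the uniform $W^{1,q}$ bounds follow from those in §4.1. ∎

## 5. Proof of Theorem B

We use the following form of the Budan–Fourier theorem.

**Lemma 5.1.** *Let $\varphi$ be a real $C^\gamma$ function on an open interval, with $\varphi^{(\gamma)}$ nowhere zero. Let $N(s)$ be the number of sign changes in $\varphi(s),\varphi'(s),\dots,\varphi^{(\gamma)}(s)$ after zeros are deleted. If $s<s'$ and $\varphi(s')=0$, then $N(s)>N(s')$.*

*Proof.* By Rolle's theorem each $\varphi^{(k)}$ has finitely many zeros. Away from these zeros, $N$ is locally constant.

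Suppose $\varphi^{(k)}(s_0)=0$. By the mean value theorem, $\varphi^{(k)}$ and $\varphi^{(k+1)}$ have equal signs just to the right of $s_0$, and opposite signs just to the left. Hence $N(s_0+)=N(s_0)$ at every point $s_0$.

Inserting terms in a sequence cannot reduce its number of sign changes, so $N(s_0-)\ge N(s_0)$. If $\varphi(s_0)=0$, the pair $\varphi,\varphi'$ contributes an extra change on the left, and this inequality is strict. ∎

Divide $[-1,1]^n$ into $M^n$ closed cubes $K$ of side $2/M$, with centres $v_K$. Let $\mathcal E$ consist of the vectors $e_K=(v_K,1)/|(v_K,1)|$.

**Lemma 5.2.** *Every nonzero real polynomial $q$ on $\mathbb R^n$ of degree at most $\gamma^2$ is zero-free on one of the cubes $K$.*

*Proof.* Normalize so that $\max_{[-1,1]^n}|q|=1$. Markov's inequality, applied in each variable, gives $|\partial_iq|\le\gamma^4$ on $[-1,1]^n$. On a cube containing a maximum point of $|q|$ we therefore have $|q|\ge1-2n\gamma^4/M=1/3$. ∎

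*Proof of Theorem B.* Call $K$ *admissible* if $H(v,1)\ne0$ for all $v\in K$. The union of the admissible cubes is compact. So we can choose $\kappa>0$ such that (1.2) implies
$$\partial_{(v,1)}^\gamma f(z)\ne0\quad\text{for all }z\in\Omega\text{ and all }v\text{ in admissible cubes}.\tag{5.1}$$

For $z\in\Omega$, the function $q_k^z(v)=\partial_{(v,1)}^kf(z)$ is a polynomial in $v$ of degree at most $k$. Let $N(z,v)$ be the number of sign changes in $q_0^z(v),\dots,q_\gamma^z(v)$. For admissible $K$ and $1\le j\le\gamma$, define
$$Z_{K,j}=\{z\in Z(f):\ N(z,v)=j-1\text{ for all }v\in K\}.$$

*These sets cover $Z(f)$.* Let $z\in Z(f)$. Multiply $H(v,1)$ by those $q_k^z$, $1\le k<\gamma$, that are not identically zero. The product is nonzero and has degree at most $\gamma(\gamma+1)/2\le\gamma^2$. By Lemma 5.2 it is zero-free on some cube $K$, which is therefore admissible.

On $K$, each $q_k^z$ is either identically zero or of constant nonzero sign. For $k=\gamma$ this follows from (5.1). Thus $N(z,\cdot)$ is constant on $K$. Its value is at most $\gamma-1$, because $q_0^z=f(z)=0$.

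*Each $Z_{K,j}$ lies in a Lipschitz graph.* Let $z\neq z'$ be points of $Z_{K,j}$. We first show that $z'-z$ is not parallel to $(v,1)$ for any $v\in K$. Otherwise, after exchanging the points if necessary, $z'=z+s'(v,1)$ with $s'>0$. By (5.1) and the convexity of $\Omega$, Lemma 5.1 applies to $\varphi(s)=f(z+s(v,1))$. It gives $N(z,v)>N(z',v)$, a contradiction.

Now write $z'-z=\ell\,(v_K,1)+\xi$ with $\xi\perp e_K$, and suppose that $|\xi|\le|\ell|/(3M)$. Then $\ell\neq0$. Put $\xi/\ell=(\alpha,\beta)\in\mathbb R^n\times\mathbb R$. The vector $z'-z$ is parallel to $(v,1)$ with $v=(v_K+\alpha)/(1+\beta)$, and
$$|v-v_K|_\infty=\frac{|\alpha-\beta v_K|_\infty}{1+\beta}\le\frac2{3M-1}\le\frac1M.$$
So $v\in K$, which we have just excluded. Therefore
$$|(z'-z)\cdot e_K|=|\ell|\,|(v_K,1)|\le3M\sqrt{n+1}\,|\xi|.$$

Thus $Z_{K,j}$ is the graph of a $3M\sqrt{n+1}$-Lipschitz function on a subset of $e_K^\perp$. By McShane's theorem this function extends to $e_K^\perp$ with the same constant. For empty sets and non-admissible cubes, take the zero function. ∎

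## 6. Proof of Theorem C

For $k\ge1$ let $x_k=(2^{-k},0,\dots,0)\in\mathbb R^n$ and $r_k=2^{-k}/10$. Take $\chi\in C_c^\infty(\mathbb R^n)$ equal to $1$ on $\{|x|\le1\}$ and supported in $\{|x|\le2\}$. Put
$$g(x)=\sum_{k\ge1}2^{-k^2}\chi\Big(\frac{x-x_k}{r_k}\Big)\big(r_k^2-|x-x_k|^2\big),\qquad f(x,t)=t^{\gamma-2}\big(t^2-g(x)\big).$$
The summands have disjoint supports, and the series converges in every $C^m$. So $g$ is smooth and vanishes to infinite order at $0$, and $f$ vanishes to order exactly $\gamma$ there. The set $Z(f)$ contains the ellipsoids
$$\Sigma_k=\big\{t^2+2^{-k^2}|x-x_k|^2=2^{-k^2}r_k^2\big\},$$
which shrink to $0$.

**Part 1.** After a $C^2$ change of coordinates, a sufficiently small $\Sigma_k$ becomes a $C^2$ embedded sphere $\Sigma$. Let $\nu$ be its outer unit normal, fix a unit vector $e$, and put $\phi=\nu\cdot e$.

The function $\phi$ is $C^1$ and takes both values $\pm1$. Remove a third point from $\Sigma$ and identify the rest with $\mathbb R^n$. In this chart there is a cylinder of parallel segments, each running from $\{\phi>0\}$ to $\{\phi<0\}$. On each segment, $0<\phi(s)\le C(s_0-s)$ before the first zero $s_0$. By Fubini's theorem,
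$$\int_{\Sigma\cap\{\phi>0\}}\phi^{-1}\,d\mathcal H^n=\infty.\tag{6.1}$$

Suppose that $\Sigma\subset\bigcup_{i=1}^N\Gamma_e(u_i)$ with $u_i\in W^{1,2}$. Partition $\Sigma\cap\{\phi>0\}$ into countably many measurable pieces. We can arrange that each piece lies in a single $\Gamma_e(u_i)$, and also in a portion of $\Sigma$ that is the graph of a $C^1$ function $\varphi$.

On the projection of such a piece, $u_i=\varphi$. Hence $\nabla u_i=\nabla\varphi$ almost everywhere there, and
$$\phi^{-1}\,d\mathcal H^n=(1+|\nabla u_i|^2)\,d\xi.$$
Pieces assigned to the same $i$ have disjoint projections, all contained in a bounded set. So the integral in (6.1) is finite, a contradiction.

**Parts 2 and 3.** Let $\Gamma$ be a locally Lipschitz graph. Almost every point of $\Sigma_k\cap\Gamma$ is a density point of this set in $\Sigma_k$. At such a point, every tangent direction of $\Sigma_k$ is a limit of secant directions of $\Gamma$. This has two consequences at those points:

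- if $\Gamma$ is $C^1$, the two tangent planes agree;
- if $\Gamma=\Gamma_e(u)$ with $\operatorname{Lip}(u)\le L$, the normal $\nu$ of $\Sigma_k$ satisfies $|\nu\cdot e|\ge(1+L^2)^{-1/2}$.

Suppose finitely many $C^1$ graphs cover $Z(f)\cap B_r$. For large $k$, only the graphs through $0$ meet $\Sigma_k$. Near $0$, their normals lie in an arbitrarily small neighbourhood of a fixed finite subset of $S^n$. For large $k$, the same then holds for the normals of $\Sigma_k$, almost everywhere and hence everywhere. This is impossible, because the Gauss map of an ellipsoid is onto. Part 2 follows.

Suppose finitely many $L$-Lipschitz graphs over $e_1^\perp,\dots,e_n^\perp$ cover $\Sigma_k$. Some point of $\Sigma_k$ has normal orthogonal to all the $e_i$. On a neighbourhood of that point, $|\nu\cdot e_i|<(1+L^2)^{-1/2}$ for every $i$. This is a contradiction, and Part 3 follows.

**The family $t^\gamma-\theta\cdot z$.** Let $e_t$ and $\xi_t$ denote the last coordinates of $e$ and $\xi$. If $e_t=0$, take $\theta=0$. The nodal set then contains the line $\mathbb Re$, and finitely many graphs over $e^\perp$ cannot cover a segment of it.

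If $e_t\ne0$, take any small $\theta\ne0$ with $\theta\perp e$. Then $Z(f^\theta)$ contains the graph of
$$\varphi(\xi)=\frac{(\theta\cdot\xi)^{1/\gamma}-\xi_t}{e_t},\qquad\xi\in e^\perp,\ \ \theta\cdot\xi>0.$$
This graph lies in $B_r$ when $|\xi|$ is small, and $\nabla\varphi$ is not in $L^{\gamma/(\gamma-1)}$ near $0$. If the graphs of $u_1,\dots,u_N\in W^{1,\gamma/(\gamma-1)}$ covered it, we would have $|\nabla\varphi|\le\sum_i|\nabla u_i|$ almost everywhere near $0$, as in Part 1. This is a contradiction. ∎
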